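\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bbR{\mathbb R}
\newcommand\sQ{\mathsf Q}
\newcommand\sH{\mathsf H}
\newcommand\sD{\mathsf D}
\newcommand\sE{\mathsf E}
\newcommand\sF{\mathsf F}
\newcommand\sU{\mathsf U}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gam{\gamma}
\newcommand\gm{{\gamma^-}}
\newcommand\gl{\lambda}
\newcommand\glx{\lambda^*}
\newcommand\kk{\kappa}
\newcommand\eps{\varepsilon}
\newcommand\nn{^{(n)}}
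\newcommand\dd{\,\mathrm d}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\step[2]{\smallskip\noindent\emph{Step #1: #2.}}

\title[Branching populations with rare mutations]
{First-order asymptotics for branching populations with rare mutations and arbitrary selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a supercritical branching population whose cells mutate along the
edges of a finite directed graph, as the mutation rates tend to $0$. The growth
rates of the mutants are arbitrary. We show that the number of cells with a
given mutational history is, to first order and uniformly in time, a random
multiple of the solution of a linear equation with a cut-off. The joint law of
the random factors is explicit.

For power-law mutation rates this gives, for every trait, a limit theorem at
time $t\log n$ with a normalization $n^x\log^\kk n$, where $\kk$ need not be an
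integer. On a general graph such a result was known when no trait grows faster
than the wild type; otherwise only $x$ was known. We also find limit laws for
the time and the route by which a trait first appears, and for the composition
of the population when it reaches a given size.

The proofs adapt the martingale induction used by Janson for triangular P\'olya
urns.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

A branching population with mutations consists of cells with different
\emph{traits}. The cells divide and die at rates that depend on their trait,
and occasionally a cell with another trait is created. Such processes are
standard models for tumours and for drug resistance; see \cite{Durrett}.
The set $\sQ$ of traits is finite, and the possible mutations are the edges
$u\to v$ of a directed graph on $\sQ$, the \emph{trait graph}. This graph has
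no loops, but cycles are allowed.

In detail, there is one process for each $n\ge1$. It starts with a single cell
of trait $0$, the \emph{wild type}. Independently of all other cells, a cell of
trait $u$ splits into two cells of trait $u$ at rate $\ga_u\nn$, and dies at
rate $\gb_u\nn$. It is also subject to \emph{mutation events}, each with its
own rate, in which it is replaced by
\begin{enumerate}
\item[(M1)] one cell of trait $v$, or
\item[(M2)] one cell of trait $u$ and one of trait $v$, or
\item[(M3)] one cell of trait $v$ and one of trait $w$.
\end{enumerate}
Here $u\to v$ and $u\to w$, and $v=w$ is allowed. Let $\nu_{uv}\nn$ be the mean
number of cells of trait $v$ created per unit time by one cell of trait $u$.
The net growth rate $\gl_u\nn$ is $\ga_u\nn-\gb_u\nn$ minus the total rate of
the events (M1) and (M3). We let $n\to\infty$, with
\begin{equation}
\nu_{uv}\nn\to0,\qquad \ga_u\nn\to\ga_u,\qquad\gb_u\nn\to\gb_u,\qquad
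\gl_u:=\ga_u-\gb_u,\qquad\gl_0>0,
\end{equation}
and ask for the number $Z_v(t)$ of cells of trait $v$ at time $t$. Mutants
appear only after a long time, so $t$ has to grow with $n$.

\begin{remark}\label{Rmodels}
The model in \cite{DM,NCA} uses only (M2). In the model in \cite{Brouard}, a
cell divides at rate $\ga_u$, and each daughter independently gets trait $v$
with a small probability $\mu\nn_{uv}$. This uses (M2) and (M3), with
$\nu\nn_{uv}=2\ga_u\mu\nn_{uv}$ and $\gl_u\nn=\gl_u-\sum_v\nu\nn_{uv}$.
Events (M1) describe migration or a change of phenotype.
\end{remark}

The literature on these processes is large, and we describe only the closest
results. Durrett and Moseley \cite{DM} considered a path of traits with
increasing growth rates. They found stable and Mittag-Leffler limit laws for an
auxiliary process, in which the preceding population is replaced by an
exponential function. Cheek and Antal \cite{CA} treated two traits, letting the
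population grow and the mutation rate vanish simultaneously; see \cite{AFGL}
for recent work on the site frequency spectrum under selection. Nicholson and
Antal \cite{NA} found the time and the route by which a target trait first
appears in a graph where the intermediate traits grow more slowly than the wild
type. Nicholson, Cheek and Antal \cite{NCA} allowed arbitrary growth rates on a
path, and let first $t\to\infty$ and then the mutation rates tend to $0$.

Much attention has been given to the \emph{power-law regime}, where the
mutation rates are negative powers of $n$ and time is of order $\log n$. For
models with competition, the limits of $\log Z_v(t\log n)/\log n$ are studied
in \cite{DMay,CMT,CKS}. Brouard \cite{Brouard} studied the branching model in
this regime, on an arbitrary finite graph. Assuming that $\gl_v\le\gl_0$ for
all $v$, he found the first-order asymptotics of every $Z_v$, at deterministic
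times and at hitting times; all the randomness then comes from the martingale
limit of the wild type. Without that assumption he obtained the logarithmic
limits only. The first-order behaviour in the presence of advantageous
mutations, which are the ones that drive tumour progression, was left open.
(We recall that advantageous mutations along a path are also discussed in
Brouard's doctoral thesis, in work with Leman. We have not been able to consult
it, and claim no priority for results on paths that it may contain.)

Here we solve this problem for every trait graph and all growth rates. The
basic theorem needs no power-law assumption, and to state it we classify the
cells by their ancestry. The \emph{history} of a cell is the walk
$\gam=(v_0,\dots,v_k)$ in the trait graph, with $v_0=0$, formed by the
successive traits in its line of descent. Let $Z_\gam(t)$ be the number of
cells with history $\gam$, and let $\sH_v$ be the set of histories that end at
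$v$. We write $o:=(0)$, and $\gm$ for $\gam$ with its last step removed. Rates
with the subscript $\gam$ refer to the last trait or the last edge of $\gam$.
Put
\begin{equation}\label{glx}
\glx_\gam:=\max_{0\le j\le k}\gl_{v_j}\ge\gl_0>0,
\qquad \rho_\gam:=\glx_{\gm}.
\end{equation}
Following \cite{Janson}, we call $\gam$ a \emph{leader} if $\gam=o$ or
$\gl_\gam>\rho_\gam$, and a \emph{follower} otherwise.

The deterministic approximation is the equation for the means, with each
mutation switched off until its flux reaches $1$. Thus let $\tau_o:=0$ and
$z_o(t):=e^{\gl_0\nn t}$, and for $\gam\neq o$
\begin{align}
\tau_\gam&:=\inf\{t\ge0:\nu\nn_\gam z_{\gm}(t)\ge1\},\label{tau}\\
z_\gam(t)&:=\nu\nn_\gam\int_{\tau_\gam}^{t}e^{\gl\nn_\gam(t-r)}z_\gm(r)\dd r,
\qquad t\ge\tau_\gam,\label{z}
\end{align}
with $z_\gam(t):=0$ for $t<\tau_\gam$. Like $Z_\gam$, these depend on $n$.

The random factors do not depend on $n$. Let $W=0$ with probability
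$\gb_0/\ga_0$, and let $W$ otherwise be exponential with mean $\ga_0/\gl_0$.
For each leader $\gam\ne o$, let $a_\gam:=\rho_\gam/\gl_\gam\in(0,1)$ and let
$S_\gam$ be a positive stable variable with
$\E e^{-\omega S_\gam}=\exp(-\omega^{a_\gam})$. Take all these independent, and
define $V_o:=W$ and, for $\gam\ne o$,
\begin{equation}\label{V}
V_\gam:=
\begin{cases}
V_\gm,&\gl_\gam\le\rho_\gam,\\
(C_\gam V_\gm)^{1/a_\gam}S_\gam,&\gl_\gam>\rho_\gam,
\end{cases}
\qquad
C_\gam:=\frac{\pi\,(\ga_\gam(1-a_\gam))^{a_\gam}}{\ga_\gam\sin(\pi a_\gam)}.
\end{equation}
The assumptions (A1)--(A3) below are listed in Section~\ref{SSA}. We write
$\bar\nu_n$ for the largest of the $\nu\nn_{uv}$.

\begin{theorem}\label{T1}
Assume {\rm(A1)--(A3)}. The processes for all $n$, and variables $V_\gam$ with
the joint law given by \eqref{V}, can be defined on one probability space so
that the following hold for every sequence $h_n\to\infty$.
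\begin{enumerate}
\item[(i)] For every history $\gam$,
\begin{equation}\label{t1a}
\sup_{t\ge0}\frac{|Z_\gam(t)-V_\gam z_\gam(t)|}{h_n+z_\gam(t)}\pto0.
\end{equation}
\item[(ii)] For every trait $v$ and every $A<\infty$,
\begin{equation}\label{t1b}
\sup_{0\le t\le A\log(1/\bar\nu_n)}
\frac{\bigl|Z_v(t)-\sum_{\gam\in\sH_v}V_\gam z_\gam(t)\bigr|}
{h_n+\sum_{\gam\in\sH_v}z_\gam(t)}\pto0,
\end{equation}
and the number of non-zero terms in the sums is bounded. If the trait graph is
acyclic, the supremum may be taken over all $t\ge0$.
\end{enumerate}
\end{theorem}

In the power-law regime, which is condition (P) in Section~\ref{SSA}, the
functions $z_\gam$ have explicit asymptotics. They involve a time $t_\gam$, an
exponent $\kk_\gam$ and a polynomial $p_\gam$, given by the recursions
\eqref{tgam}--\eqref{pgam}. Let $t_v:=\min_{\gam\in\sH_v}t_\gam$. The parameter
$\vartheta$ in the next theorem is needed for hitting times, and may be taken
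to be $0$ on a first reading.

\begin{theorem}\label{T2}
Assume {\rm(A1)--(A3)} and {\rm(P)}. Fix $v\in\sQ$, $t>0$ and
$\vartheta\in\bbR$, and let
\begin{equation}\label{Tn}
T_n(s):=t\log n-\vartheta\log\log n+s.
\end{equation}
\begin{enumerate}
\item[(i)] If $t<t_v$, then with probability tending to $1$ no cell of trait
$v$ is born before time $T_n(0)$.
\item[(ii)] If $t>t_v$, let $(x_v,\kk_v)$ be the lexicographically largest of
the pairs
\begin{equation}\label{pairs}
\bigl(\glx_\gam(t-t_\gam),\ \kk_\gam-\vartheta\glx_\gam\bigr),
\qquad\gam\in\sH_v,\ t_\gam<t,
\end{equation}
and let $\sD_v$ be the set of histories that attain it. Then, uniformly for $s$
in bounded intervals,
\begin{equation}\label{t2}
\frac{Z_v(T_n(s))}{n^{x_v}\log^{\kk_v}n}\pto
\sum_{\gam\in\sD_v}p_\gam(t)e^{\glx_\gam s}V_\gam.
\end{equation}
The limit is a.s.\ positive on $\{W>0\}$.
\end{enumerate}
\end{theorem}

All traits and times are treated on the same probability space, so we obtain
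joint convergence in distribution. If $\gl_v\le\gl_0$ for all $v$, then every
$V_\gam$ equals $W$, and we are back in the situation of \cite{Brouard}.

\begin{remark}
Theorem~\ref{T1} requires no relation between the different mutation rates, and
\eqref{t1a} is uniform on the whole time axis. It therefore also covers the
iterated limit in \cite{NCA}, as well as selective advantages that tend to $0$
(Example~\ref{Eweak}). The bounded time window in which a history first
appears, where \eqref{t1a} says little, is described by Theorem~\ref{TW}.
\end{remark}

\begin{remark}
Cut-offs such as \eqref{tau} are a familiar heuristic device in population
genetics \cite{KP,TLK}. The way in which an exponentially growing Poisson
stream of fitter clones produces a stable law is also well known
\cite{DF,DM}. The point of Theorem~\ref{T1} is that these two ingredients give
the exact first-order behaviour of the true process, jointly for all histories.
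\end{remark}

Our method comes from Janson's work on triangular P\'olya urns \cite{Janson}.
He splits a colour according to the origin of its balls, so that each part is a
branching process fed by one earlier colour. He then writes each part as an
integral of the earlier colour plus martingales, and carries a bound that is
uniform in time through an induction over the colours. Our trait graph is not
acyclic, but the histories form a tree, and the same scheme applies to them.
Two changes are needed because the rates vary with $n$. The induction step has
to start near $\tau_\gam$ rather than at time $0$, and we use a coupling to get
it started. Moreover, the $L^2$ bounds in \cite{Janson} have no analogue here,
since $V_\gam$ may have infinite mean; we replace them by a stopping argument.

\subsection{Contents}
Section~\ref{Snot} gives the assumptions, a martingale lemma and the coupling.
The induction step is carried out in Section~\ref{S1}, and Theorems~\ref{T1}
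and~\ref{T2} are proved in Sections~\ref{Smain} and~\ref{SP}.
Section~\ref{Srandom} treats the first appearance of a trait and the time at
which a given size is reached. Section~\ref{Sdep} discusses the limit
variables, and Section~\ref{Sex} contains examples.

\section{Notation and preliminaries}\label{Snot}

\subsection{Standing assumptions}\label{SSA}
Let $\tilde\nu\nn_{uv}$ be the contribution to $\nu\nn_{uv}$ from the events
(M1) and (M2). The following conditions are in force throughout.
\begin{enumerate}
\item[(A1)] The trait graph has at least one edge, and every trait can be
reached from $0$.
\item[(A2)] $\ga_u\nn\to\ga_u<\infty$ and $\gb_u\nn\to\gb_u<\infty$ for every
$u$, and $\gl_0>0$.
\item[(A3)] For every edge, $0<\nu\nn_{uv}\to0$ and
$\tilde\nu\nn_{uv}/\nu\nn_{uv}\to1$.
\end{enumerate}
A cell undergoes mutation events at total rate at most $|\sQ|\bar\nu_n$, so
$\gl_u\nn\to\gl_u$. We discard finitely many $n$ and assume that
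$\gl_0\nn>0$ and $\bar\nu_n<1$. When explicitly stated, we also assume:
\begin{enumerate}
\item[(P)] For every edge, $\nu\nn_{uv}\sim c_{uv}n^{-\ell_{uv}}$ with
$c_{uv},\ell_{uv}>0$. For every trait, $\gl_u\nn=\gl_u+o(1/\log n)$.
\end{enumerate}
The second model in Remark~\ref{Rmodels} satisfies (A3) and (P) when the
$\mu\nn_{uv}$ obey power laws.

\subsection{General notation}
Unspecified limits are as $n\to\infty$, and w.h.p.\ means with probability
tending to $1$. We write $o_{\mathrm p}(1)$ for a quantity that tends to $0$ in
probability. Constants $C$ may depend on the history under consideration, but
not on $n$ or on time. A family $\Delta_{n,K}\ge0$, random or not, is
\emph{negligible} if
\begin{equation}
\lim_{K\to\infty}\limsup_{n\to\infty}\P(\Delta_{n,K}>\eps)=0
\qquad\text{for every }\eps>0.
\end{equation}

By induction on $\gam$, for each fixed $n$ we have
$\liminf_{t\to\infty}e^{-\gl_0\nn t}z_\gam(t)>0$, and all $\tau_\gam$ are
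finite. By continuity, $\tau_\gam>\tau_\gm$ and
$\nu_\gam\nn z_\gm(\tau_\gam)=1$. We let $Z_\gam(t)=z_\gam(t)=0$ for $t<0$.

\subsection{Notation for power laws}
Assume (P), and write $L:=\log n$. Let $t_o:=0$, $\kk_o:=0$ and $p_o:=1$. For
$\gam\ne o$, define
\begin{equation}\label{tgam}
t_\gam:=t_\gm+\ell_\gam/\rho_\gam,\qquad b_\gam:=c_\gam p_\gm(t_\gam),
\end{equation}
and
\begin{equation}\label{pgam}
\bigl(\kk_\gam,\ p_\gam(t)\bigr):=
\begin{cases}
\bigl(\kk_\gm,\ c_\gam p_\gm(t)/(\rho_\gam-\gl_\gam)\bigr),
&\gl_\gam<\rho_\gam,\\[2pt]
\bigl(\kk_\gm+1,\ c_\gam\int_{t_\gam}^tp_\gm(r)\dd r\bigr),
&\gl_\gam=\rho_\gam,\\[2pt]
\bigl(\kk_\gm/a_\gam,\ b_\gam^{1/a_\gam}/(\gl_\gam-\rho_\gam)\bigr),
&\gl_\gam>\rho_\gam.
\end{cases}
\end{equation}
By induction, $p_\gam$ is a polynomial that is positive on $(t_\gam,\infty)$,
and $b_\gam>0$. Each step increases $t_\gam$ by at least
$\min\ell_{uv}/\max\gl_u$, so only finitely many histories have $t_\gam$ below
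a given bound.

\subsection{Stochastic processes}
Let $J$ be a counting process with a continuous compensator $\Lambda$, and let
$\sigma$ be a stopping time. Stopping when $\Lambda$ reaches $\eps$ gives
Lenglart's inequality
\begin{equation}\label{leng}
\P(J(\sigma)\ge1)\le\eps+\P(\Lambda(\sigma)\ge\eps).
\end{equation}

We use the following classical facts \cite[Chapter III]{AN}. Let $\mathcal Y$
be a linear birth and death process with rates $\ga>\gb$, started from one
individual, and let $\gl:=\ga-\gb$. Then $e^{-\gl t}\mathcal Y(t)$ has mean $1$
and converges a.s.\ to a limit $\mathcal W$. The event $\{\mathcal W=0\}$
coincides a.s.\ with extinction and has probability $\gb/\ga$. Given
$\mathcal W>0$, the limit is exponential with mean $\ga/\gl$. Thus
\begin{equation}\label{BD}
1-\E e^{-\omega\mathcal W}=\frac{\omega}{1+\ga\omega/\gl},\qquad\omega\ge0.
\end{equation}

The next lemma is our version of the decomposition in
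\cite[Section 3.2]{Janson}. The maximal bound is of H\'ajek--R\'enyi type.

\begin{lemma}\label{LM}
Let $K,\gl\in\bbR$ and $B<\infty$. Let $X$ and $F$ be non-negative adapted
c\`adl\`ag processes on $[K,\infty)$ such that
\[
m(t):=X(t)-X(K)-\int_K^t\bigl(\gl X(s)+F(s)\bigr)\dd s
\]
is a locally square integrable martingale of locally bounded variation, with
$\mathrm d\langle m\rangle_t\le B(X(t)+F(t))\dd t$. Let $f\ge0$ and $\zeta>0$
be deterministic continuous functions with $\zeta'=\gl\zeta+f$ and
$f\le B\zeta$. Then $g(t):=e^{-\gl t}\zeta(t)$ is non-decreasing, and for any
$x$, possibly random,
\begin{equation}\label{dec}
\frac{X(t)}{\zeta(t)}=x+\frac{g(K)}{g(t)}\Bigl(\frac{X(K)}{\zeta(K)}-x\Bigr)
+\frac1{g(t)}\int_K^te^{-\gl s}\bigl(F(s)-xf(s)\bigr)\dd s+R(t).
\end{equation}
Here $R$ does not depend on $x$, and for all $\eps,M>0$,
\begin{multline}\label{max}
\P\Bigl(\sup_{t\ge K}|R(t)|>\eps\Bigr)\le\P\bigl(X(K)>M\zeta(K)\bigr)\\
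+\P\bigl(F(t)>Mf(t)\text{ for some }t\ge K\bigr)
+\frac{16B(1+B)M}{\eps^2}\int_K^\infty\frac{\mathrm ds}{\zeta(s)}.
\end{multline}
\end{lemma}

\begin{proof}
We have $g'(t)=e^{-\gl t}f(t)\ge0$, and integration by parts gives
\begin{equation}\label{parts}
e^{-\gl t}X(t)=e^{-\gl K}X(K)+\int_K^te^{-\gl s}F(s)\dd s
+\int_K^te^{-\gl s}\dd m(s).
\end{equation}
Dividing by $g(t)$, we obtain \eqref{dec} with
$R(t):=g(t)^{-1}\int_K^te^{-\gl s}\dd m(s)$.

Let $\mathcal A:=\{X(K)\le M\zeta(K)\}$ and
$\sigma:=\inf\{t\ge K:F(t)>Mf(t)\}$. Stop \eqref{parts} at $\sigma$. On
$\mathcal A$, the first two terms on the right then have sum at most $Mg(t)$.
Localization and Fatou's lemma yield
\[
\E\bigl[X(t);\,\mathcal A,\ t<\sigma\bigr]\le M\zeta(t).
\]
Hence $N(t):=\mathbf 1_{\mathcal A}\int_K^{t\wedge\sigma}\zeta(s)^{-1}\dd m(s)$
satisfies
\[
\E\langle N\rangle_\infty\le B\int_K^\infty\frac{M\zeta(s)+Mf(s)}{\zeta(s)^2}\dd s
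\le B(1+B)M\int_K^\infty\frac{\mathrm ds}{\zeta(s)}.
\]
On $\mathcal A\cap\{\sigma=\infty\}$,
\[
g(t)R(t)=\int_K^tg\dd N=g(t)N(t)-\int_K^tN\dd g,
\]
and thus $|R(t)|\le2\sup_s|N(s)|$. Now \eqref{max} follows from Doob's
inequality $\E\sup_sN(s)^2\le4\E\langle N\rangle_\infty$.
\end{proof}

\subsection{The coupling}\label{SScoup}
For each history $\gam$, take three Poisson processes
$\Pi^{\mathrm b}_\gam$, $\Pi^{\mathrm d}_\gam$, $\Pi^{\mathrm i}_\gam$ on
$\bbR\times(0,\infty)$ with Lebesgue intensity. They are all independent, and
the same ones are used for every $n$. In the $n$th process, a point $(s,\eta)$
of one of them is inspected at time $t=\tau_\gam+s$, and acts as follows.
\begin{itemize}
\item A point of $\Pi^{\mathrm b}_\gam$ with $\eta\le\ga_\gam\nn Z_\gam(t-)$
adds a cell with history $\gam$.
\item A point of $\Pi^{\mathrm d}_\gam$ with $\eta\le\gb_\gam\nn Z_\gam(t-)$
removes a cell with history $\gam$.
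\item If $\gam\ne o$, a point of $\Pi^{\mathrm i}_\gam$ with
$\eta\le\tilde\nu_\gam\nn Z_\gm(t-)$ creates a cell with history $\gam$ by an
event (M1) or (M2). To decide which, the range of $\eta$ is split in proportion
to the two rates.
\end{itemize}
The events (M3) are driven by further independent Poisson processes. The shifts
$\tau_\gam$ are deterministic, so for each $n$ the shifted processes are again
independent Poisson processes, and we use the filtration that they generate.
The total jump rate is at most a constant times the number of cells. Hence
there is no explosion, and we obtain the process described in
Section~\ref{S:intro}.

We measure time for the history $\gam$ from $\tau_\gam$, and write
\begin{equation}\label{shift}
\begin{aligned}
X_\gam(s)&:=Z_\gam(\tau_\gam+s),&
F_\gam(s)&:=\nu\nn_\gam Z_\gm(\tau_\gam+s),\\
\zeta_\gam(s)&:=z_\gam(\tau_\gam+s),&
f_\gam(s)&:=\nu\nn_\gam z_\gm(\tau_\gam+s),
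\end{aligned}
\end{equation}
with $F_o=f_o:=0$. Then $X_\gam$ has drift $\gl\nn_\gam X_\gam+F_\gam$. Its
jumps have size at most $2$ and occur at total rate at most $CX_\gam+F_\gam$.
Thus the assumptions on $X$ and $F$ in Lemma~\ref{LM} hold with
$\gl=\gl_\gam\nn$ and a constant $B$ that does not depend on $n$.

\section{Analysis of one history}\label{S1}

Throughout this section $\gam$ is a fixed history. We omit the subscript $\gam$
from $\ga$, $\gb$, $\gl$, $\rho$, $a$ and the functions in \eqref{shift}, and
we write $\gl_n:=\gl\nn_\gam$.

\subsection{The deterministic approximation}
For $s\ge0$, let
\begin{equation}\label{y}
y_o(s):=e^{\gl_0s},\qquad
y_\gam(s):=\int_0^se^{\gl(s-r)+\rho r}\dd r\quad(\gam\ne o).
\end{equation}

\begin{lemma}\label{LD}
The following hold, where $\gam\ne o$ in {\rm(ii)--(iv)}.
\begin{enumerate}
\item[(i)] $\zeta\to y_\gam$ locally uniformly on $[0,\infty)$, and
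$\sup_{s\ge K}|\zeta'(s)/\zeta(s)-\glx_\gam|$ is negligible.
\item[(ii)] $\tau_\gam-\tau_\gm\to\infty$, and
$\sup_{s\ge-K}|f'(s)/f(s)-\rho|\to0$ for every $K$. In particular,
$f(s)\to e^{\rho s}$ locally uniformly on $\bbR$.
\item[(iii)] $\sup_{s\ge K}|f(s)/\zeta(s)-(\rho-\gl)_+|$ is negligible.
Moreover, $e^{\rho s/2}\le f(s)\le C\zeta(s)$ for all $s\ge1$, when $n$ is
large.
\item[(iv)] If $\gl>\rho$, then
$\sup_{s\ge K}|e^{-\gl_ns}\zeta(s)-(\gl-\rho)^{-1}|$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear for $o$. Let $\gam\ne o$ and assume (i) for $\gm$. Then
$z_\gm$ is bounded on $[0,\tau_\gm+K]$ for each $K$, uniformly in $n$. Since
$\nu_\gam\nn\to0$, it follows that $\tau_\gam-\tau_\gm\to\infty$. The rest of
(ii) follows from (i) for $\gm$ and $f(0)=1$.

Let $\eps_n:=|\gl_n-\gl|+\sup_{s\ge0}|f'(s)/f(s)-\rho|$, so that $\eps_n\to0$.
By \eqref{z},
$\zeta(s)/f(s)=\int_0^se^{\gl_nr}f(s-r)f(s)^{-1}\dd r$, and therefore
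\begin{equation}\label{sandwich}
\int_0^se^{(\gl-\rho-\eps_n)r}\dd r\le\frac{\zeta(s)}{f(s)}
\le\int_0^se^{(\gl-\rho+\eps_n)r}\dd r.
\end{equation}
If $\gl<\rho$, both bounds are close to $1/(\rho-\gl)$ for large $s$ and $n$.
If $\gl\ge\rho$, the lower bound is at least $Ke^{-\eps_nK}$ for $s\ge K$.
This proves the first claim in (iii). The second follows from (ii) and the
lower bound in \eqref{sandwich}.

Next, $e^{-\gl_ns}\zeta(s)=\int_0^se^{-\gl_nr}f(r)\dd r$, and the integrand
lies between $e^{(\rho-\gl-\eps_n)r}$ and $e^{(\rho-\gl+\eps_n)r}$. This gives
(iv) and the first claim in (i). Finally, $\zeta'/\zeta=\gl_n+f/\zeta$ and
$\gl+(\rho-\gl)_+=\glx_\gam$, so (iii) gives the second claim in (i).
\end{proof}

By (i), there is a $K$ such that, for large $n$, the function $z_\gam$ is
bounded by $C$ on $[0,\tau_\gam+K]$ and increasing afterwards. In particular,
\begin{equation}\label{mono}
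\sup_{r\le t}z_\gam(r)\le z_\gam(t)+C,\qquad t\ge0.
\end{equation}

\subsection{The limit process}
We define processes $Y_\gam$ and variables $V_\gam$ recursively from the
Poisson processes in Section~\ref{SScoup}. The process $Y_\gam$ jumps by $+1$
at the points $(s,\eta)$ of $\Pi^{\mathrm b}_\gam$ with
$\eta\le\ga Y_\gam(s-)$, and by $-1$ at the points of $\Pi^{\mathrm d}_\gam$
with $\eta\le\gb Y_\gam(s-)$. For $\gam=o$, we let $Y_o(0)=1$ and $Y_o(s)=0$
for $s<0$. For $\gam\ne o$, the process starts from $0$ at time $-\infty$, and
it also jumps by $+1$ at the points of $\Pi^{\mathrm i}_\gam$ with
$\eta\le V_\gm e^{\rho s}$; there are finitely many of these before any given
time. Thus, given $V_\gm$, the process $Y_\gam$ is a birth and death process
with immigration at rate $V_\gm e^{\rho s}$. We put
\begin{equation}\label{Vdef}
V_\gam:=\lim_{s\to\infty}Y_\gam(s)/y_\gam(s).
\end{equation}

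\begin{lemma}\label{LV}
The limits \eqref{Vdef} exist and are finite a.s. If $\gam$ is a follower, then
$V_\gam=V_\gm$ a.s. The joint law of the $V_\gam$ is the one given by
\eqref{V}.
\end{lemma}

\begin{proof}
For $\gam=o$ this is the classical result quoted above, and we write $W:=V_o$.
Let $\gam\ne o$, and condition on $V_\gm=x$, which is independent of the three
Poisson processes of $\gam$. Write $Y=Y_\gam$ and $y=y_\gam$.

\step1{Convergence}
For $K\ge1$,
\[
\E[Y(K)\mid Y(1)]\le e^{\gl(K-1)}Y(1)+xy(K)\le\bigl(Y(1)/y(1)+x\bigr)y(K).
\]
Hence the variables $Y(K)/y(K)$, $K\ge1$, are tight. Apply Lemma~\ref{LM} to
$Y$, with $e^{\rho s}$, $xe^{\rho s}$ and $y$ in the roles of $f$, $F$ and
$\zeta$; note that $e^{\rho s}\le Cy(s)$ for $s\ge1$. We obtain
\begin{equation}\label{limdec}
\frac{Y(t)}{y(t)}=x+\frac{g(K)}{g(t)}\Bigl(\frac{Y(K)}{y(K)}-x\Bigr)+R_K(t),
\qquad g(t)=\int_0^te^{(\rho-\gl)r}\dd r.
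\end{equation}
Letting first $K\to\infty$ and then $M\to\infty$ in \eqref{max}, we see that
$\sup_{t\ge K}|R_K(t)|\pto0$ as $K\to\infty$.

If $\gl\le\rho$, then $g(t)\to\infty$. Thus
$\limsup_{t\to\infty}|Y(t)/y(t)-x|\le\sup_t|R_K(t)|$ for every $K$, and so
$Y(t)/y(t)\to x$ a.s. If $\gl>\rho$, then $g$ has a finite limit, and
\eqref{limdec} shows that $\sup_{t\ge K}|Y(t)/y(t)-Y(K)/y(K)|\pto0$ as
$K\to\infty$. This implies a.s.\ convergence to a finite limit.

\step2{The law of the limit}
Let $\gl>\rho$. The process $Y$ is a sum of independent copies of $\mathcal Y$,
started at the points of a Poisson process with intensity $xe^{\rho r}\dd r$.
Hence
\[
-\log\E e^{-\omega e^{-\gl s}Y(s)}
=x\int_{-\infty}^se^{\rho r}
\Bigl(1-\E e^{-\omega e^{-\gl s}\mathcal Y(s-r)}\Bigr)\dd r.
\]
The bracket is at most $\min(1,\omega e^{-\gl r})$. By dominated convergence
and \eqref{BD}, the right-hand side converges as $s\to\infty$ to
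\[
x\int_{-\infty}^\infty
\frac{\omega e^{(\rho-\gl)r}}{1+(\ga\omega/\gl)e^{-\gl r}}\dd r
=\frac x\ga\Bigl(\frac{\ga\omega}\gl\Bigr)^a
\int_0^\infty\frac{\eta^{-a}}{1+\eta}\dd\eta
=\frac x\ga\Bigl(\frac{\ga\omega}\gl\Bigr)^a\frac\pi{\sin\pi a}.
\]
Since $y(s)\sim e^{\gl s}/(\gl-\rho)$ as $s\to\infty$, we conclude that
\begin{equation}\label{lap}
\E\bigl[e^{-\omega V_\gam}\mid V_\gm\bigr]=\exp(-C_\gam V_\gm\omega^a),
\end{equation}
in agreement with \eqref{V}. Finally, $V_\gam$ is a function of $V_\gm$ and the
Poisson processes of $\gam$. Thus, given the variables for all shorter
histories, those for the histories of a given length are independent. The joint
law follows by induction on the length.
\end{proof}

\subsection{The first cells}
The induction concerns the following two statements.
\begin{enumerate}
\item[$(\mathrm E_\gam)$] For every $K$, w.h.p.\ $X_\gam(s)=Y_\gam(s)$ for all
$s\le K$, and no cell with history $\gam$ has undergone a mutation event by
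time $\tau_\gam+K$.
\item[$(\mathrm G_\gam)$]
$\sup_{s\ge K}|X_\gam(s)/\zeta_\gam(s)-V_\gam|$ is negligible.
\end{enumerate}
Note that $F(s)/f(s)$ is the value of $Z_\gm/z_\gm$ at time $\tau_\gam+s$.
Hence $(\mathrm G_\gm)$ and Lemma~\ref{LD}(ii) imply that, for every $K$,
\begin{equation}\label{flux}
\sup_{s\ge-K}\bigl|F(s)/f(s)-V_\gm\bigr|\pto0.
\end{equation}

\begin{lemma}\label{LE}
If $\gam=o$, or if $(\mathrm E_\gm)$ and $(\mathrm G_\gm)$ hold, then
$(\mathrm E_\gam)$ holds.
\end{lemma}

\begin{proof}
We give the proof for $\gam\ne o$. For $\gam=o$ there is no immigration, and
only Steps 3 and 4 are needed, on the interval $[0,K]$.

\step1{The early flux}
We claim that $\int_{-\infty}^{-K}F(s)\dd s$ is negligible. Given $\eps>0$,
choose $K_1$ such that, for large $n$, the following hold on
$[\tau_\gm+K_1,\infty)$: we have $z_\gm'/z_\gm\ge\rho/2$, and with probability
at least $1-\eps$ we have $Z_\gm\le(V_\gm+1)z_\gm$. Since $f(0)=1$, the first
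property gives $f(s)\le e^{\rho s/2}$ for
$\tau_\gm+K_1-\tau_\gam\le s\le0$. Thus, with probability at least $1-\eps$,
\[
\int_{-\infty}^{-K}F(s)\dd s\le\nu\nn_\gam\int_{-\infty}^{K_1}X_\gm(s)\dd s
+(V_\gm+1)\frac2\rho e^{-\rho K/2}.
\]
By $(\mathrm E_\gm)$, the integral on the right w.h.p.\ equals
$\int_{-\infty}^{K_1}Y_\gm(s)\dd s<\infty$. The claim follows. Together with
\eqref{flux}, it also shows that $\int_{-\infty}^KF(s)\dd s$ is tight for each
fixed $K$.

\step2{Exceptional immigration}
By Step 1 and \eqref{leng}, the probability that a cell with history $\gam$ is
created by time $\tau_\gam-K$ is negligible. The probability that $Y_\gam$ has
an immigrant by time $-K$ also tends to $0$ as $K\to\infty$. Furthermore, the
number of events (M3) that create a cell with history $\gam$ by time
$\tau_\gam+K$ has a compensator that is at most
\[
\bigl(1-\tilde\nu\nn_\gam/\nu\nn_\gam\bigr)\int_{-\infty}^KF(s)\dd s\pto0.
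\]
Hence w.h.p.\ there is no such event.

\step3{The Poisson points}
Fix $K$, and let
\[
H:=1+V_\gm e^{\rho K}+(\ga+\gb)\sup_{s\le K}Y_\gam(s).
\]
The three Poisson processes of $\gam$ have finitely many points in
$[-K,K]\times(0,H]$. A.s., no point of $\Pi^{\mathrm i}_\gam$ lies on the curve
$\eta=V_\gm e^{\rho s}$, and no point of the other two has $\eta$ equal to an
integer multiple of $\ga$ or $\gb$. So there is a random $\delta\in(0,1)$, not
depending on $n$, such that changing the three thresholds in the definition of
$Y_\gam$ by less than $\delta$ does not change which points are accepted during
$[-K,K]$. By (A2), (A3), \eqref{flux} and Lemma~\ref{LD}(ii), w.h.p.
\begin{gather*}
\sup_{|s|\le K}\bigl|(\tilde\nu\nn_\gam/\nu\nn_\gam)F(s-)-V_\gm e^{\rho s}\bigr|
<\delta,\\
\bigl(|\ga\nn_\gam-\ga|+|\gb\nn_\gam-\gb|\bigr)\sup_{s\le K}Y_\gam(s)<\delta.
\end{gather*}
Let $\mathcal G$ be the event that these inequalities hold and that none of the
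exceptional events in Step 2 occurs. Then $\P(\mathcal G^c)$ is negligible.

\step4{Conclusion}
Let $\tau_\gam+\sigma$ be the first time that a cell with history $\gam$
undergoes a mutation event. On $\mathcal G$, going through the Poisson points
in order of time shows that $X(s)=Y_\gam(s)$ for all $s\le K$ with $s<\sigma$.
Hence, on $\mathcal G$, the compensator of these mutation events at the
stopping time $\tau_\gam+(\sigma\wedge K)$ is at most
$|\sQ|\bar\nu_n\int_{-\infty}^KY_\gam(s)\dd s$, which tends to $0$. By
\eqref{leng}, $\P(\sigma\le K)\le\P(\mathcal G^c)+o(1)$.

We have shown that the probability that the event in $(\mathrm E_\gam)$ fails
is negligible. This probability is non-decreasing in $K$, so it tends to $0$
for every fixed $K$.
\end{proof}

\subsection{The subsequent growth}

\begin{lemma}\label{LG}
Under the assumptions of Lemma~\ref{LE}, $(\mathrm G_\gam)$ holds.
\end{lemma}

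\begin{proof}
Let $K\ge1$, and let $x:=V_\gm$ if $\gam\ne o$ and $x:=V_o$ if $\gam=o$. Apply
Lemma~\ref{LM} to the functions in \eqref{shift}, with $\gl_n$ in place of
$\gl$. By Lemma~\ref{LD}(iii), or trivially if $\gam=o$, we may for large $n$
take $B$ independent of $n$ and $K$, and
\begin{equation}\label{tail}
\int_K^\infty\frac{\mathrm ds}{\zeta(s)}\le Ce^{-\gl_0K/2}.
\end{equation}
It follows from \eqref{dec} that, for $t\ge K$,
\begin{multline}\label{four}
\Bigl|\frac{X(t)}{\zeta(t)}-V_\gam\Bigr|
\le\Bigl|\frac{X(K)}{\zeta(K)}-V_\gam\Bigr|
+\Bigl(1-\frac{g(K)}{g(t)}\Bigr)|x-V_\gam|\\
+\sup_{s\ge K}\Bigl|\frac{F(s)}{f(s)}-x\Bigr|+|R(t)|,
\end{multline}
where the third term is absent if $\gam=o$. We show that the supremum over
$t\ge K$ of each term is negligible.

By Lemmas~\ref{LE} and~\ref{LD}(i), $X(K)/\zeta(K)\pto Y_\gam(K)/y_\gam(K)$ for
each fixed $K$. Hence the first term is negligible by \eqref{Vdef}. The second
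term vanishes if $\gam=o$ or $\gam$ is a follower, since then $V_\gam=x$. For
the other leaders it is negligible by Lemma~\ref{LD}(iv). The third term is
negligible by \eqref{flux}. Finally, \eqref{max}, \eqref{tail} and the limits
just used give
\[
\limsup_{K\to\infty}\limsup_{n\to\infty}\P\Bigl(\sup_{t\ge K}|R(t)|>\eps\Bigr)
\le\P(V_\gam\ge M)+\P(x\ge M)
\]
for every $M$, and we let $M\to\infty$.
\end{proof}

\section{The main theorem for general rates}\label{Smain}

\begin{theorem}\label{TW}
The statements $(\mathrm E_\gam)$ and $(\mathrm G_\gam)$ hold for every history
$\gam$. Moreover, the event that the $n$th process survives for ever differs
from $\{W>0\}$ by an event whose probability tends to $0$.
\end{theorem}

\begin{proof}
The first claim follows from Lemmas~\ref{LE} and~\ref{LG}, by induction on the
length of $\gam$. On $\{W=0\}$, the process $Y_o$ dies out. Then
$(\mathrm E_o)$ shows that, apart from an event of probability $o(1)$, the wild
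type dies out before any mutation occurs. On $\{W>0\}$, $(\mathrm G_o)$ shows
that, apart from such an event, $Z_o(t)>0$ for all large $t$.
\end{proof}

If the trait graph has cycles, there are infinitely many histories. The long
ones are removed by a first moment estimate.

\begin{lemma}\label{Llong}
For every $A<\infty$ there is a $k_0$ such that every history of length greater
than $k_0$ has $\tau_\gam>A\log(1/\bar\nu_n)$, and w.h.p.\ no cell with such a
history is born by time $A\log(1/\bar\nu_n)$.
\end{lemma}

\begin{proof}
Let $\bar\gl:=\sup_{n,u}\gl_u\nn$, $k_0:=\lceil(\bar\gl+1)A\rceil$ and
$T:=A\log(1/\bar\nu_n)$. The means $\E Z_\gam(t)$ satisfy \eqref{z} with
$\tau_\gam$ replaced by $0$. By induction, for a history of length $k$,
\[
z_\gam(t)\le\E Z_\gam(t)\le\bar\nu_n^k\frac{t^k}{k!}e^{\bar\gl t}
\le\bar\nu_n^ke^{(\bar\gl+1)t}.
\]
This is at most $1$ when $k\ge k_0$ and $t\le T$. Since $\bar\nu_n<1$, the
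first claim follows from \eqref{tau}. The expected number of mutants with a
history of length $k_0+1$ that are created by time $T$ is at most
$|\sQ|^{k_0+1}\bar\nu_nT\to0$. Every cell with a history longer than $k_0$ is
such a mutant or descends from one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We use the coupling in Section~\ref{SScoup} and the variables \eqref{Vdef}.
For fixed $K$, the supremum of the numerator in \eqref{t1a} over
$t\le\tau_\gam+K$ is tight, by $(\mathrm E_\gam)$ and Lemma~\ref{LD}(i). The
denominator is at least $h_n$, so these $t$ contribute $o_{\mathrm p}(1)$. The
supremum over $t\ge\tau_\gam+K$ is negligible by $(\mathrm G_\gam)$. This
proves (i).

We have $Z_v=\sum_{\gam\in\sH_v}Z_\gam$. By Lemma~\ref{Llong}, w.h.p.\ only a
fixed finite set of histories contributes to \eqref{t1b}, and (ii) follows by
summing \eqref{t1a} over this set. If the trait graph is acyclic, $\sH_v$ is
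finite and the lemma is not needed.
\end{proof}

\section{The main theorem for power-law rates}\label{SP}

Assume (P), and recall that $L=\log n$.

\begin{lemma}\label{LP}
For every history $\gam$, uniformly for $r/L$ in compact subsets of
$(t_\gam,\infty)$,
\begin{equation}\label{zas}
z_\gam(r)\sim p_\gam(r/L)\,L^{\kk_\gam}e^{\glx_\gam(r-t_\gam L)}.
\end{equation}
If $r\le(t_\gam+o(1))L$, then $z_\gam(r)\le n^{o(1)}$. Moreover, for
$\gam\ne o$,
\begin{equation}\label{tauas}
\tau_\gam=t_\gam L-\frac{\kk_\gm}{\rho_\gam}\log L
-\frac{\log b_\gam}{\rho_\gam}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For $\gam=o$, \eqref{zas} follows from $\gl_0\nn-\gl_0=o(1/L)$. Let
$\gam\ne o$, assume \eqref{zas} for $\gm$, and omit the subscripts on $\gl$ and
$\rho$. By (P) and \eqref{tgam},
\begin{equation}\label{fas}
\nu\nn_\gam z_\gm(r)\sim c_\gam p_\gm(r/L)\,L^{\kk_\gm}e^{\rho(r-t_\gam L)},
\end{equation}
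uniformly for $r/L$ in compact subsets of $(t_\gm,\infty)$. This interval
contains $t_\gam$. Let $\hat\tau$ be the right-hand side of \eqref{tauas}
without the error term. At $r=\hat\tau+s$, the expression \eqref{fas} tends to
$e^{\rho s}$. For a suitable $K$, the function $\nu\nn_\gam z_\gm$ is $o(1)$ on
$[0,\tau_\gm+K]$ and increasing afterwards. Hence $\tau_\gam=\hat\tau+o(1)$.

In the range of \eqref{zas} we thus have $r-\tau_\gam\to\infty$ uniformly.
There are three cases. If $\gl<\rho$, then Lemma~\ref{LD}(iii) gives
$z_\gam(r)\sim\nu\nn_\gam z_\gm(r)/(\rho-\gl)$, and we use \eqref{fas}. If
$\gl=\rho$, we insert \eqref{fas} in \eqref{z}, use
$\gl_\gam\nn-\rho=o(1/L)$, and obtain
\[
z_\gam(r)\sim c_\gam L^{\kk_\gm+1}e^{\rho(r-t_\gam L)}
\int_{t_\gam}^{r/L}p_\gm(t)\dd t.
\]
If $\gl>\rho$, then Lemma~\ref{LD}(iv), (P) and \eqref{tauas} give
\[
z_\gam(r)\sim\frac{e^{\gl(r-\tau_\gam)}}{\gl-\rho}
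\sim\frac{(b_\gam L^{\kk_\gm})^{\gl/\rho}}{\gl-\rho}\,e^{\gl(r-t_\gam L)}.
\]
In each case this is \eqref{zas}, by \eqref{pgam}. The bound for
$r\le(t_\gam+o(1))L$ follows from \eqref{mono} and \eqref{zas} at the time
$(t_\gam+\eps)L$, for arbitrarily small $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By (P), $\log(1/\bar\nu_n)\sim L\min\ell_{uv}$. Hence Lemma~\ref{Llong} applies
up to any fixed multiple of $L$, and it suffices to consider a finite set of
histories. We take this set to include all $\gam$ with $t_\gam<t$.

In case (i), \eqref{tauas} shows that $T_n(0)-\tau_\gam\to-\infty$ for every
$\gam\in\sH_v$. Since $Y_\gam(s)=0$ for all sufficiently negative $s$, the
claim follows from $(\mathrm E_\gam)$.

In case (ii), \eqref{t1a} with $h_n=L$ gives, uniformly for bounded $s$,
\[
Z_v(T_n(s))=\sum_\gam\bigl(V_\gam+o_{\mathrm p}(1)\bigr)z_\gam(T_n(s))
+o_{\mathrm p}(1)L,
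\]
where we sum over the histories in our finite set that end at $v$. If
$t_\gam<t$, then \eqref{zas} yields
\begin{equation}\label{zT}
z_\gam(T_n(s))\sim p_\gam(t)e^{\glx_\gam s}\,
n^{\glx_\gam(t-t_\gam)}L^{\kk_\gam-\vartheta\glx_\gam}.
\end{equation}
If $t_\gam\ge t$, then $z_\gam(T_n(s))\le n^{o(1)}$. Since $x_v>0$, only the
histories in $\sD_v$ remain after division by $n^{x_v}L^{\kk_v}$. By \eqref{V},
all $V_\gam$ are a.s.\ positive on $\{W>0\}$.
\end{proof}

\section{Random times}\label{Srandom}

We assume (P) in this section. By Theorem~\ref{TW}, conditioning on survival is
asymptotically the same as conditioning on $W>0$.

\subsection{The first appearance of a trait}
Let $v\ne0$. Denote by $\sigma_v$ the birth time of the first cell of trait
$v$, and by $\Gamma_v$ its history. Let $(t_v,-\vartheta_v)$ be the
lexicographically smallest of the pairs $(t_\gam,-\kk_\gm/\rho_\gam)$,
$\gam\in\sH_v$, and let $\sF_v$ be the set of histories that attain it.

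\begin{theorem}\label{Tfirst}
Conditioned on survival,
$(\sigma_v-t_v\log n+\vartheta_v\log\log n,\ \Gamma_v)$ converges in
distribution to a pair $(\xi,\Gamma)$ in $\bbR\times\sF_v$, with
\begin{equation}\label{first}
\P(\xi\in\mathrm ds,\,\Gamma=\gam)
=\E\Bigl[b_\gam V_\gm e^{\rho_\gam s}
\exp\Bigl(-\sum_{\chi\in\sF_v}\frac{b_\chi V_{\chi^-}}{\rho_\chi}
e^{\rho_\chi s}\Bigr)\Bigm|W>0\Bigr]\dd s.
\end{equation}
\end{theorem}

\begin{proof}
Condition on $W>0$. By Lemma~\ref{Llong}, only finitely many histories need be
considered. Let $\xi_\gam$ be the time of the first immigrant in $Y_\gam$,
which is finite a.s. By $(\mathrm E_\gam)$, w.h.p.\ the first cell with history
$\gam$ is born at time $\tau_\gam+\xi_\gam$. By \eqref{tauas},
$\tau_\gam-t_vL+\vartheta_v\log L$ tends to $-\rho_\gam^{-1}\log b_\gam$ if
$\gam\in\sF_v$, and to $+\infty$ for the other $\gam\in\sH_v$. It remains to
find the law of the smallest of the times
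$\xi_\gam-\rho_\gam^{-1}\log b_\gam$, $\gam\in\sF_v$, and of its index.

The histories in $\sF_v$ have the same $t_\gam$, so none of them is an initial
part of another. Hence the processes $\Pi^{\mathrm i}_\gam$, $\gam\in\sF_v$,
are independent of each other and of $W$ and $(V_\gm)_{\gam\in\sF_v}$. Given
these variables, the times in question are independent, with hazard rates
$b_\gam V_\gm e^{\rho_\gam s}$. There are a.s.\ no ties, and \eqref{first}
follows.
\end{proof}

\subsection{Reaching a given size}
A tumour is observed at a certain size rather than at a certain age. Fix $d>0$
and a non-empty set $\sU\subseteq\sQ$, and let
\[
\hat\sigma_n:=\inf\Bigl\{r\ge0:\sum_{v\in\sU}Z_v(r)\ge n^d\Bigr\}.
\]
Let $(t,-\vartheta)$ be the lexicographically smallest of the pairs
\begin{equation}\label{pairs2}
\bigl(t_\gam+d/\glx_\gam,\ -\kk_\gam/\glx_\gam\bigr),
\qquad\gam\in\textstyle\bigcup_{v\in\sU}\sH_v,
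\end{equation}
and let $\sE$ be the set of histories that attain it. We use these $t$ and
$\vartheta$ in \eqref{Tn} and \eqref{pairs}. On $\{W>0\}$, the function
\[
\Phi(s):=\sum_{\gam\in\sE}p_\gam(t)e^{\glx_\gam s}V_\gam
\]
increases continuously and strictly from $0$ to $\infty$. Define $\Sigma$ by
$\Phi(\Sigma)=1$.

\begin{theorem}\label{Tsize}
Conditioned on $W>0$, we have $\hat\sigma_n-T_n(0)\pto\Sigma$ and, for every
trait $v$ with $t_v<t$,
\begin{equation}\label{size}
\frac{Z_v(\hat\sigma_n)}{n^{x_v}\log^{\kk_v}n}\pto
\sum_{\gam\in\sD_v}p_\gam(t)e^{\glx_\gam\Sigma}V_\gam.
\end{equation}
\end{theorem}

\begin{proof}
Let $\gam$ end in $\sU$. By \eqref{pairs2}, the pair in \eqref{pairs} is
lexicographically at most $(d,0)$, with equality exactly when $\gam\in\sE$.
Hence, by \eqref{zT} and Lemma~\ref{LP}, $n^{-d}z_\gam(T_n(s))$ tends to
$p_\gam(t)e^{\glx_\gam s}$ if $\gam\in\sE$, and to $0$ otherwise. Together with
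\eqref{t1a}, Lemma~\ref{Llong} and \eqref{mono}, this shows that for every $s$
\[
n^{-d}\sup_{r\le T_n(s)}\sum_{v\in\sU}Z_v(r)\pto\Phi(s).
\]
Thus, apart from an event of probability $o(1)$, $s<\Sigma$ implies
$\hat\sigma_n>T_n(s)$, and $s>\Sigma$ implies $\hat\sigma_n\le T_n(s)$.
Applying this to the points of a large and fine finite grid gives the first
claim. Then \eqref{size} follows from the uniformity in $s$ in \eqref{t2}.
\end{proof}

\section{Dependencies between the limits}\label{Sdep}

Let $\hat\gam$ be the longest initial part of $\gam$ that is a leader. Then
$V_\gam=V_{\hat\gam}$ and $\glx_\gam=\gl_{\hat\gam}$. As for triangular urns
\cite[Section 6]{Janson}, the leaders thus carry all the randomness. In
contrast to that setting, their joint law is explicit here.

\begin{theorem}\label{Tdep}
Condition on $W>0$.
\begin{enumerate}
\item[(i)] For every history $\gam$ there is a constant $C'_\gam>0$ such that
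\[
\E e^{-\omega V_\gam}=\bigl(1+C'_\gam\,\omega^{\gl_0/\glx_\gam}\bigr)^{-1},
\qquad\omega\ge0.
\]
\item[(ii)] If $\glx_\gam=\gl_0$ for all $\gam\in\sD_v$, the limit in
\eqref{t2} is a constant multiple of $W$. Otherwise, its conditional law given
$W$ is absolutely continuous and has infinite mean.
\item[(iii)] If all $\gam\in\sE\cup\sD_v$ have the same $\hat\gam$, the limit
in \eqref{size} is the constant
$\sum_{\gam\in\sD_v}p_\gam(t)\big/\sum_{\gam\in\sE}p_\gam(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): This holds for $o$, since $W$ is exponential. It is preserved by
\eqref{lap}, which replaces $\omega$ by $C_\gam\omega^{\rho_\gam/\gl_\gam}$.

(ii): In the first case, every $V_\gam$ in the sum equals $W$. Otherwise,
choose $\gam\in\sD_v$ with $\hat\gam$ as long as possible, so that
$\hat\gam\ne o$. The only terms in \eqref{t2} that involve $S_{\hat\gam}$ are
those with the same leader. Given $W$ and the other stable variables, the limit
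therefore has the form $c+c'S_{\hat\gam}$ with $c\ge0$ and $c'>0$. A positive
stable variable has a density and infinite mean.

(iii): The common value of $e^{\glx_\gam\Sigma}V_\gam$ is determined by
$\Phi(\Sigma)=1$.
\end{proof}

The law in (i) is the Mittag-Leffler distribution found for paths in
\cite{DM,NCA}.

\section{Examples}\label{Sex}

We assume (P) in the first three examples.

\begin{example}\label{Echain}
Consider a neutral mutation followed by an advantageous one: $0\to1\to2$, with
$\gl_0=\gl_1=1$, $\gl_2=\gl>1$ and $\nu\nn_{01}\sim\nu\nn_{12}\sim1/n$. For the
history $(0,1)$ we have $t_\gam=1$, $\kk_\gam=1$ and $p_\gam(t)=t-1$. For
$\gam=(0,1,2)$ we then have $t_\gam=2$, $b_\gam=1$ and $\kk_\gam=\gl$. Thus,
for $t>2$,
\[
\frac{Z_2(t\log n)}{n^{\gl(t-2)}\log^\gl n}\pto
\frac{(C_\gam W)^\gl S_\gam}{\gl-1}.
\]
Any real number greater than $1$ can therefore occur as the power of the
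logarithm. The mean $\E Z_2(t\log n)$ is of the larger order $n^{\gl t-2}$.

Theorem~\ref{Tfirst} shows that, given survival,
$\sigma_2-2\log n+\log\log n$ has the limit law
$\P(\xi>s)=1/(1+\ga_0e^s)$. If $\sU=\sQ$ and $d>2\gl/(\gl-1)$, then
$\sE=\{\gam\}$, $t=2+d/\gl$ and $\vartheta=1$. Theorem~\ref{Tsize} gives, on
$\{W>0\}$,
\[
\frac{Z_0(\hat\sigma_n)}{n^{2+d/\gl}/\log n}\pto We^\Sigma
=\frac1{C_\gam}\Bigl(\frac{\gl-1}{S_\gam}\Bigr)^{1/\gl}.
\]
So the number of wild-type cells at detection is asymptotically independent of
the early growth of the wild type.
\end{example}

\begin{example}
Let $0\to1$ and $1\to0$, with $\gl_0=1$, $\gl_1=\gl>1$ and both mutation rates
$\sim1/n$. The histories $o$ and $(0,1,0)$ compete for trait $0$, with
exponents $t$ and $\gl t-\gl-1$. Longer histories have smaller exponents than
$(0,1,0)$. Let $t_*:=(\gl+1)/(\gl-1)$. Then
\[
\frac{Z_0(t\log n)}{n^{\max(t,\,\gl t-\gl-1)}}\pto
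\begin{cases}
W,&t<t_*,\\
W+(\gl-1)^{-2}V_{(0,1)},&t=t_*,\\
(\gl-1)^{-2}V_{(0,1)},&t>t_*.
\end{cases}
\]
After time $t_*\log n$, most cells of the wild type are revertants.
\end{example}

\begin{example}
Take two competing routes $0\to1\to3$ and $0\to2\to3$. Suppose that
$\ga_1=\ga_2$, $\gl_1=\gl_2>\gl_0$, $\ell_{01}=\ell_{02}$ and
$\ell_{13}=\ell_{23}$. Let $a:=\gl_0/\gl_1$ and $S_i:=S_{(0,i)}$. If
$\sU=\{0,1,2\}$ and $d(1-a)>\ell_{01}$, then on $\{W>0\}$
\[
\frac{Z_1(\hat\sigma_n)}{n^d}\pto
\frac{c_{01}^{1/a}S_1}{c_{01}^{1/a}S_1+c_{02}^{1/a}S_2}.
\]
This is Lamperti's generalized arcsine law \cite{Lamperti}. Neither mutant
takes over, and the proportions remain random.

Next, let $w_i:=c_{0i}c_{i3}^a$. Integrating \eqref{first}, we find that the
probability, given survival, that trait $3$ is first reached through trait $1$
tends to
\[
\E\frac{w_1^{1/a}S_1}{w_1^{1/a}S_1+w_2^{1/a}S_2}
=\int_0^\infty w_1a\omega^{a-1}e^{-(w_1+w_2)\omega^a}\dd\omega
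=\frac{w_1}{w_1+w_2}.
\]
The weight of a route is thus not proportional to the product of its mutation
rates, as it is in \cite{NA}. The rate that follows the advantageous step
enters with the power $a<1$.
\end{example}

\begin{example}\label{Eweak}
Let $0\to1$ with $\nu_{01}\nn=1/n$, $\gl_0\nn=1$ and $\gl_1\nn=1+c/\log n$,
where $c\ne0$. Now (P) fails, but Theorem~\ref{T1} applies. The history $(0,1)$
is a follower with $\tau_\gam=\log n$, and evaluating \eqref{z} gives, for
$t>1$,
\[
\frac{Z_1(t\log n)}{n^{t-1}\log n}\pto\frac{e^{c(t-1)}-1}c\,W.
\]
A selective advantage of this order changes the constant but creates no new
randomness.
\end{example}

For graphs with cycles, Theorem~\ref{T1}(ii) is restricted to times of order
$\log(1/\bar\nu_n)$. This contains the whole power-law regime, but at much
later times an unbounded number of histories may contribute, and our proof does
not control their sum.

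\begin{problem}
Does \eqref{t1b} hold with the supremum over all $t\ge0$ for every finite trait
graph?
\end{problem}

\end{document}
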